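\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\CC{{\mathbb C}}\def\ZZ{{\mathbb Z}}\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}\def\VV{{\mathbb V}}
\def\O{{\mathcal O}}\def\E{{\mathcal E}}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Sym}{Sym}

\title[Cohomological decompositions and torsion orders]{Cohomological decompositions of the diagonal with large torsion order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct smooth projective complex threefolds with a cohomological decomposition of the diagonal and arbitrarily large torsion order. We also show that every $N\ge2$ is the torsion order of a rationally connected variety with such a decomposition.
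\end{abstract}
\maketitle

\section{Introduction}
Fix a smooth projective complex variety $X$ of dimension $n$ and a point $x\in X$. For an integer $e\ge1$, consider relations
\begin{equation}\label{eq:dec}
 e[\Delta_X]=e[X\times x]+[\Gamma]
\end{equation}
in which $\Gamma$ is \emph{negligible}, meaning that its support does not dominate the first factor. The least $e$ for which such a relation holds in $\CH^n(X\times X)$ is the \emph{torsion order} $\Tor(X)$ \cite{CL,Kah}. It is a stable birational invariant, and it kills the degree zero part of $\CH_0(X_L)$ for all fields $L\supset\CC$. A \emph{Chow decomposition of the diagonal} is such a relation with $e=1$. A \emph{cohomological decomposition} is a relation with $e=1$ in $H^{2n}(X\times X,\ZZ)$.

Voisin proved that the two notions agree for surfaces \cite{VoiCubic}, and asked about the general case \cite[Question~3.27]{VoiSurvey}. Ottem \cite{Ott} recently separated them, using a resolved 10-nodal quartic double solid. His threefold is birational to a conic bundle over $\PP^2$, so its torsion order is $2$. We show that a cohomological decomposition gives no bound on the torsion order, already in the smallest possible dimension.

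\begin{theorem}\label{thm:main}
Let $N\ge 2$ be an integer all of whose prime factors are congruent to $1$ modulo $4$. There is a smooth projective complex threefold $X$ with a cohomological decomposition of the diagonal such that $N\mid\Tor(X)\mid N^4$.
\end{theorem}

Thus for threefolds the two notions remain different after inverting any finite set of primes. If the dimension is allowed to grow, we can prescribe the torsion order exactly, on a rationally connected variety.

\begin{theorem}\label{thm:rc}
For every $N\ge2$ there is a smooth projective rationally connected complex variety of dimension $N+1$ with a cohomological decomposition of the diagonal and torsion order $N$.
\end{theorem}

The case $N=2$ is Ottem's. We do not know whether the congruence condition in Theorem~\ref{thm:main} can be removed, and we do not claim that those threefolds are rationally connected.

The threefolds are quotients of fiber products of Halphen surfaces, in the spirit of Schoen's construction \cite{Scho}. As in \cite{Kol,Tot,CL,Ott}, the obstruction comes from inseparability in characteristic $p$, but we detect it by intersection numbers instead of differential forms. Modulo $p$, the Halphen pencil factors through a power of Frobenius. This lengthens the singular fibers of the second factor, and creates a divisor which is highly divisible numerically but not in the Picard group.

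The varieties of Theorem~\ref{thm:rc} are Severi--Brauer bundles whose discriminant, like Ottem's, has genus one. We degenerate them to bundles of Artin--Mumford type \cite{AM,CTO}, and apply Schreieder's version \cite{Sch} of the specialization method \cite{Voi,CTP}. Degenerations of discriminants were used for conic bundles and Severi--Brauer surface bundles in \cite{HKT,KT}.

We use freely that composition of correspondences is well defined modulo negligible cycles \cite{KS}. In particular, a dominant generically finite rational map between smooth projective varieties induces pushforwards and pullbacks on $\CH_0$ over every field.

\section{Fiber products of Halphen surfaces}

\subsection{The construction}
Let $K=\CC(s)$ and $K_0=\CC(s^2)$. Let $\E$ be the Legendre curve
\begin{equation}\label{eq:leg}
 y^2=(x^2-1)(x-s)
\end{equation}
over $K$. Its minimal model $J\to\PP^1$ is a rational surface, with singular fibers $I_2,I_2,I_2^*$ over $1,-1,\infty$. The automorphism $\iota(x,y,s)=(-x,iy,-s)$ gives complex multiplication by $\ZZ[i]$ on the fiber $E$ over $0$. By the assumption on $N$, we can choose an integer $a$ with $a^2\equiv-1\pmod N$ and a point $P\in E$ of order $N$ with $\iota P=aP$.

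As $J$ is rational, Ogg--Shafarevich theory gives $H^1(K,\E)\simeq\bigoplus_vH^1(K_v,\E)$, and the summand at $s=0$ is the torsion subgroup of $E$ \cite[Chapter~V]{CD}. Let $C$ be the torsor with invariant $P$ at $0$ and trivial invariants elsewhere. Its minimal model $S\to\PP^1$ is a Halphen surface of index $N$. It is a logarithmic transform of $J$, so $S$ and $J$ are biholomorphic over $\PP^1\setminus\{0\}$. By Tsen's theorem $C$ has a divisor of degree $N$, which defines a twist $\mu\colon C\to\E$ of multiplication by $N$.

Let $X\to\PP^1$ be a smooth projective threefold whose generic fiber is the Weil restriction $\Res_{K/K_0}C$. It is birational to the divisor $s_1+s_2=0$ in $\Sym^2S$. Over $K$, the generic fiber becomes $C\times_KC'$, where $C'$ is the conjugate of $C$. Via $\iota$, the curve $C'$ is the $\E$-torsor with invariant $aP$. Hence $C'\simeq\Pic^a(C)$ receives a morphism from $C$, and
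\begin{equation}\label{eq:split}
 C\times_KC'\simeq C\times_K\E .
\end{equation}
In particular, this surface has a zero-cycle of degree $N$.

\begin{lemma}\label{lem:upper}
The function field of $A=\Res_{K/K_0}\E$ is purely transcendental over $\CC$, and $\Tor(X)$ divides $N^4$.
\end{lemma}
\begin{proof}
The functions $u=(x-1)/(x+1)$ and $z=y/(x-1)$ are birational coordinates on $J$, with $s=\frac{1+u}{1-u}-uz^2$. On $\Sym^2J$ we use the coordinates $b=u_1u_2$, $c=u_1+u_2$ and $\alpha,\beta$, where $(1+b-c)z_j=\alpha+\beta/u_j$. The equation $s_1+s_2=0$ becomes
$$
 c(\alpha^2+\beta^2/b)+4\alpha\beta=2(1-b)(1+b-c).
$$
It is linear in $c$, which proves the first claim.

The divisors $\E[N]$ and $N^2[0]$ lie in a pencil. Its Weil restriction is a flat family of finite subschemes of $A$ over the rational surface $\Res_{K/K_0}\PP^1$. Therefore $A[N]\sim N^4[0]$ in $\CH_0(A)$. Let $\nu=\Res(\mu)$, and let $\delta\in X(\CC(X))$ be the generic point. Then $\nu^*\nu_*\delta$ is the translate of $A[N]$ by $\delta$, so it is equivalent to $N^4\delta$. By the first claim, $\nu_*\delta$ is equivalent to a point defined over $\CC$. So $N^4\delta$ is equivalent to a cycle defined over $\CC$. Specializing $\delta$ to $x$ shows that this cycle is equivalent to $N^4x$.
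\end{proof}

\subsection{The cohomological decomposition}
We compute on a cover of $X$ of degree $4$. Let $\tilde S\to\PP^1$ be the minimal model of the base change of $S$ by $s=r^2$, and let $\epsilon$ be its covering involution. It has fibers $I_2$ over $r^4=1$ and $I_4$ over $\infty$. Normalize the threefold
$$
 \{(u,v)\in\tilde S\times\tilde S: r(v)=i\,r(u)\}.
$$
Near $r=0$ the result is a free quotient by $\ZZ/N$ of a smooth family of abelian surfaces. Its only singularities are nodes, at the pairs of singular points of the fibers. Blowing them up gives a smooth projective threefold $W$, with a map $f=r(u)\colon W\to\PP^1$. The fiber over $0$ is $NF$, where $F$ is an abelian surface. The map $g(u,v)=(v,\epsilon u)$ generates a group $G\simeq\ZZ/4$ acting on $W$, and $W/G$ is birational to $X$.

Starting from $J$ instead of $S$, we get a threefold $W_J$, whose fiber over $0$ is $F_J=E\times E$. The open set $V=W\setminus F$ is equivariantly biholomorphic to $W_J\setminus F_J$. In this subsection, coefficients are in $\ZZ[1/2]$ unless indicated.

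\begin{proposition}\label{prop:W}
The group $H^*(W)^G$ is torsion free and consists of algebraic classes.
\end{proposition}
\begin{proof}
Let $\VV$ be the local system $R^1$ of the family \eqref{eq:leg}. Its monodromies at $\pm1$ are $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-2&1\end{smallmatrix}\right)$, and at $\infty$ it is minus a nontrivial unipotent. Write $j$ for the inclusion of an open subset into $\PP^1$. The Euler characteristics of $j_*\VV_\QQ$ and $j_*\Sym^2\VV_\QQ$ are $4-1-1-2=0$ and $6-2-2-2=0$, so these sheaves have no cohomology.

Let $U\subset\PP^1$ be the locus over which $f$ is smooth. Over $U$, both $R^1f_*\ZZ[1/2]$ and $R^3f_*\ZZ[1/2]$ are pullbacks of $\VV^{\oplus2}$. They have no invariants or coinvariants modulo any odd prime. Similarly, $R^2f_*\QQ$ is the pullback of $\Sym^2\VV_\QQ\oplus\QQ^3$. Taking invariants under $g^2$, we find $H^1(\PP^1,j_*R^kf_*\QQ)^G=0$ for all $k$. The decomposition theorem therefore gives:
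\begin{itemize}
\item[$(*)$] a class in $H^*(W,\QQ)^G$ which vanishes on a general fiber vanishes on $f^{-1}(U)$.
\end{itemize}

Let $\Sigma\simeq F_J\times S^1$ be the preimage in $V$ of a small circle around $r=0$. As $g$ swaps the factors of $F_J$, we have $H^1(\Sigma)=M^+\oplus M^-$, where the $(\pm1)$-eigenspaces $M^\pm$ have ranks $3$ and $2$. The torus $\Sigma$ is a circle bundle over both $F$ and $F_J$. The fiber classes $m,m_J\in H_1(\Sigma)$ are primitive and invariant, with annihilators $H^1(F)$ and $H^1(F_J)$. So both eigenspaces of $H_1(F)$ are Hodge structures of rank $2$. The group $H_2(F)^G$ is the sum of their second exterior powers, and is therefore algebraic.

\emph{Step 1: $H_1(W)=0$.} The map $V\to\mathbb A^1$ has a section. Hence $H_1(V)$ is a quotient of the monodromy coinvariants of $H_1$ of a fiber, which vanish. Moreover, $H_1(V)$ surjects onto $H_1(W)$.

\emph{Step 2: $H_2(W)^G$ is algebraic.} The degree over $\PP^1$ of a class $\gamma\in H_2(W)^G$ is $N(\gamma\cdot F)$. By \eqref{eq:split} there is a $1$-cycle of degree $N$. Subtracting a multiple of its $G$-average, we may assume that $\gamma$ has degree $0$. The restriction of its dual class to $f^{-1}(U)$ then lies in $H^1(U,R^3f_*\ZZ[1/2])$. This group is torsion free, since the local system has no invariants modulo odd primes. So the restriction vanishes by $(*)$, and $\gamma$ is supported on the special fibers.

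A special fiber other than $NF$ maps onto a product $I_n\times I_n$ of two cycles of rational curves, by contracting smooth quadrics. Its second homology is generated by curves and a lift of the product of the two loops. The latter comes from a nearby smooth fiber, so it is homologous in $W$ to a class on $F$. After averaging, $\gamma$ is the sum of an algebraic class and a class from $H_2(F)^G$. Hence $\gamma$ is algebraic.

\emph{Step 3: $H^3(W)^G=0$.} A class in $H^3(W,\QQ)$ vanishes on a general fiber, hence also on $F$. Dually, the Gysin map $H^1(F,\QQ)\to H^3(W,\QQ)$ is zero. By $(*)$ and mixed Hodge theory, $H^3(W,\QQ)^G$ comes from $H^1$ of the components of the special fibers. Those other than $F$ are smooth rational surfaces. So $H^3(W)^G$ is torsion, and the same holds for $W_J$.

By Lemma~\ref{lem:upper}, $W_J/G$ is rational. So the averaging projector of $G$ on $W_J$ equals $W_J\times\mathrm{pt}$ plus a negligible cycle. Its action on $H^3$ thus factors through $H^1$ of smooth surfaces, which is torsion free. Hence $H^3(W_J)^G=0$. By the Gysin sequence for $F_J$, the residue $H^2(V)^G\to H^1(F_J)^G$ is onto and $H^3(V)^G$ is torsion free. By the Gysin sequence for $F$, it remains to show that the residue $H^2(V)^G\to H^1(F)^G$ is onto.

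Both residues are obtained by restricting to $H^2(\Sigma)^G=\bigwedge^2M^+\oplus\bigwedge^2M^-$ and contracting with $m_J$ or $m$. The contractions kill $\bigwedge^2M^-$, and map $\bigwedge^2M^+$ onto $H^1(F_J)^G$ and $H^1(F)^G$ respectively. So it suffices to show that $H^2(V)^G\to\bigwedge^2M^+$ is onto. We know this modulo the kernel $\bigwedge^2(H^1(F_J)^G)$ of the first contraction. Let $\theta$ be the sum of the two divisors on $W_J$ given by the zero sections. Its image lies in this kernel and generates it, because $\theta$ has degree $2$ on the diagonal of $E\times E$.

We have shown that $H^*(W)^G$ vanishes in odd degrees. By Poincar\'e duality it is torsion free. Finally, Step 2 implies that $H^2(W)^G$ has type $(1,1)$, so it is algebraic too.
\end{proof}

The sum of the graphs of the elements of $G$ is invariant under $G\times G$. By Proposition~\ref{prop:W} and the K\"unneth formula, its class is a $\ZZ[1/2]$-combination of products of algebraic classes. All these products are negligible, apart from the multiple of $W\times\mathrm{pt}$. Composing on both sides with the graph of $W\dashrightarrow X$, we obtain \eqref{eq:dec} in $H^6(X\times X,\ZZ)$ with $e$ a power of $2$. Lemma~\ref{lem:upper} gives it with $e=N^4$, which is odd. Hence $X$ has a cohomological decomposition of the diagonal.

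\subsection{Reduction modulo $p$}
Let $p$ be a prime factor of $N$, let $q$ be the largest power of $p$ dividing $N$, and put $k=\overline{\mathbb F}_p$. Identify $\CC$ with an algebraic closure of the fraction field of the Witt vectors of $k$, in such a way that $i$ reduces to $-a$. We work over a sufficiently large finite extension $\Lambda$ of this fraction field, with ring of integers $\O$ and uniformizer $\pi$.

The endomorphism $\iota-a$ of $E$ multiplies $dx/y$ by the unit $i-a$, so its kernel is \'etale over $\O$. Thus the reduction of $P$ still has order $N$, and $E_k$ is ordinary.

\begin{lemma}\label{lem:frob}
Let $L$ be a discretely valued extension of $\Lambda$ with residue field $\kappa$, and let $u\in S(L)$. Then the reduction $\bar s\in\PP^1(\kappa)$ of $s(u)$ is a $q$th power.
\end{lemma}
\begin{proof}
The $\E[N]$-torsor $T=\mu^{-1}(0)$ is unramified on $\PP^1_\Lambda\setminus\{0,\pm1,\infty\}$, and its monodromy at $0$ is translation by $P$. Let $R$ be the henselization of $\O[s]$ at $(\pi,s)$. The curve $\E$ extends to an elliptic curve over $R$, and the \'etale quotient of $\E[N]$ is constant. This gives a homomorphism $\E[N]\to\ZZ/q$ over $R$ which sends $P$ to a generator. As $R$ is factorial, the induced $\ZZ/q$-torsor $T'$ over $R[1/\pi s]$ is obtained by extracting a $q$th root of
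$$
 h=h_0\pi^ls^m,\qquad h_0\in R^*,\quad p\nmid m.
$$
Enlarging $\Lambda$, independently of $L$, we may assume $l=0$. The reduction $\bar h\in R/\pi\subset k(s)^{\rm sep}$ vanishes to order $m$, so $d\bar h\neq0$. Thus $\bar h$ generates $k(s)^{\rm sep}$ over its subfield of $q$th powers.

The lemma is clear if $\bar s\in\PP^1(k)$, so suppose that $\bar s$ is transcendental over $k$. We may replace $L$ by its strict henselization. By Hensel's lemma, $\O[s]\to\O_L$ then extends to $R$. Since $u\in C(L)$, the torsor $T_L$ is isomorphic to $[N]^{-1}(-\mu(u))$. It extends over $\O_L$, because $\E(L)=\E(\O_L)$. So $T'_L$ extends to an \'etale torsor over $\O_L$, and is trivial. Hence $\bar h$ is a $q$th power in $\kappa$, and therefore so is $\bar s$.
\end{proof}

Let $\mathcal J\subset\PP^2_\O\times\PP^1_\O$ be the closure of \eqref{eq:leg}, and let $Y'$ be the base change of $\mathcal J_k$ by $s=\sigma^q$. It has the equation
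\begin{equation}\label{eq:twist}
 y^2=(x^2-1)(x-\sigma^q).
\end{equation}
Over $\sigma=1$ it has one singular point, of type $A_{2q-1}$. Let $Y\to Y'$ be the minimal resolution of this point. The fiber of $Y$ over $\sigma=1$ is a cycle of curves $\Theta_0,\dots,\Theta_{2q-1}$, where $\Theta_0$ meets the zero section. Put
$$
 D=\sum_j j\,\Theta_j .
$$
Let $Z\to\PP^1$ be a smooth projective model of $Y$ which agrees with $Y$ near this fiber.

\begin{lemma}\label{lem:D}
\leavevmode
\begin{enumerate}
\item The degree of $D$ on every curve in $Y$ is divisible by $q$.
\item Let $D'$ be a divisor on $Z$ supported on fibers other than $\sigma=1$. If $eD+D'$ is divisible by $q$ in $\Pic(Z)$, then $q\mid e$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Mordell--Weil group of \eqref{eq:twist} over $k(\sigma)$ is finite of order prime to $p$. Indeed, the curve is isogenous by Frobenius to the Legendre curve over $k(\sigma)$, which has rank $0$ by the Shioda--Tate formula. A point of order $p$ would force the Hasse invariant to be a $(p-1)$th power. But this invariant is the coefficient of $x^{p-1}$ in $((x^2-1)(x-\sigma^q))^{(p-1)/2}$, and its degree $q(p-1)/2$ is not divisible by $p-1$.

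(1) The numbers $D\cdot\Theta_j$ are $0$ or $\pm2q$. So the degree of $D$ on a curve, taken modulo $q$, depends only on the class of the curve in the Picard group of the generic fiber. It vanishes on the zero section, and on the Mordell--Weil group by the above.

(2) Suppose $eD+D'\sim qD''$. On the generic fiber $D''$ is $q$-torsion, hence trivial, so we may take $D''$ to be supported on fibers. Then $eD+D'-qD''$ is the divisor of a function of $\sigma$. Comparing the coefficients of $\Theta_0$ and $\Theta_1$ gives $q\mid e$.
\end{proof}

The group $\CH_0(Y_{k(Z)})$ is the quotient of $\CH_2(Z\times Y)$ by the surfaces which do not dominate $Z$. We define
$$
 \lambda\colon\CH_0(Y_{k(Z)})\to\Pic(Z)/q,\qquad \Gamma\mapsto p_{Z*}(\Gamma\cdot p_Y^*D).
$$
This is well defined. A surface lying over a point contributes $0$, and a surface lying over a curve contributes a multiple of $q$ by Lemma~\ref{lem:D}(1).

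\begin{proposition}\label{prop:lower}
The integer $e=\Tor(X)$ is divisible by $q$.
\end{proposition}
\begin{proof}
Let $X'$ be a smooth projective threefold with generic fiber \eqref{eq:split} and with morphisms to $X$, $S$ and $\mathcal J_\CC$. The last two are given by the projections of $C\times\E$. The covering involution $\tau$ of $X'\to X$ sends $s$ to $-s$. We may assume that these data and the relation \eqref{eq:dec} are defined over $\Lambda$.

Let $L_0$ be the completion of $\Lambda(s)$ for the Gauss valuation. As $C$ has a divisor of degree $N$, it has a point $u$ over a finite extension $L_1/L_0$ of degree not divisible by $pq$. By Lemma~\ref{lem:frob}, the residue field of $L_1$ contains $k(\sigma)$. Its degree $m$ over $k(\sigma)$ is therefore prime to $p$. Let $L$ be the completion of the function field $L_1(\E)$ along the special fiber. Its residue field $\kappa$ has degree $m$ over $k(Y)$.

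The point $u$ and the generic point of $\E$ define a point $z\in X'(L)$. The cycle $z+\tau z$ is pulled back from $X$. So
\begin{equation}\label{eq:rel}
 e(z+\tau z-x_1-x_2)=0\quad\text{in }\CH_0(X'_L)
\end{equation}
for suitable $x_1,x_2\in X'(\Lambda)$. We map these four points to $\mathcal J$ and reduce them. By Lemma~\ref{lem:frob}, the reductions lift uniquely to $Y'(\kappa)$. We claim that the lifts satisfy \eqref{eq:rel} in $\CH_0(Y'_\kappa)$.

The cycle in \eqref{eq:rel} is a sum of divisors of functions $\phi$ on smooth projective curves mapping to $X'_L$. For each curve, choose a normal proper flat model over $\O_L$ which maps to $\mathcal J$. Let $\varpi$ be a uniformizer of $L$. Applying $\partial\circ\partial=0$ to the symbol $\{\varpi,\phi\}$ shows that the reduction of $\operatorname{div}\phi$ is, as a cycle, a sum of divisors of functions on the normalized components of the special fiber. Each component defines a discrete valuation on the function field of the curve. By Lemma~\ref{lem:frob}, the map from the normalized component to $\mathcal J_\kappa$ lifts to $Y'_\kappa$. This produces a rationally trivial cycle on $Y'_\kappa$ with the same image in $\mathcal J_\kappa$ as the lift of \eqref{eq:rel}. But $Y'_\kappa\to\mathcal J_\kappa$ is finite and bijective, so pushforward is injective on zero-cycles. The claim follows.

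The only nontrivial fiber of $Y\to Y'$ is a chain of projective lines, so $\CH_0(Y_\kappa)\simeq\CH_0(Y'_\kappa)$ \cite[Proposition~1.8]{CTP}. We push the resulting relation forward to $\CH_0(Y_{k(Z)})$ and apply $\lambda$. The point $z$ gives $m$ times the generic point, so it contributes $mD$. The point $\tau z$ lies over $-\sigma$, so it contributes a divisor $D'$ supported on the fiber $\sigma=-1$. The constant points contribute $0$. Thus $e(mD+D')$ is divisible by $q$, and Lemma~\ref{lem:D}(2) gives $q\mid em$.
\end{proof}

This holds for each prime $p\mid N$, which completes the proof of Theorem~\ref{thm:main}.

\section{Severi--Brauer bundles with discriminant of genus one}
Cohomological decompositions are preserved by products, and coprime torsion orders multiply. If $q_1,\dots,q_r$ are the primary factors of $N$, then $\sum(q_j+1)\le N+1$. Taking products, with a projective space if needed, it suffices to prove Theorem~\ref{thm:rc} when $N$ is a prime power. We assume this from now on, and use integral coefficients.

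Let $S$ be a smooth projective rational surface, let $B\subset S$ be a smooth connected curve of genus one, and put $U=S\setminus B$. Choose a connected \'etale $\ZZ/N$-cover $B_N\to B$, and write $B_d$ for the intermediate cover of degree $d$. By \cite[\S3]{AM}, the cover is the residue of a unique class $\alpha\in\Br(U)$, of order $N$. By \cite{dJ}, this is the class of a division algebra of degree $N$ over $\CC(S)$.

We use Artin's model $f\colon X\to S$ of its Severi--Brauer variety \cite{Art}. This is the closure of the generic fiber in the scheme of rank $N$ quotient modules of a maximal order. Over $U$ it is a smooth $\PP^{N-1}$-bundle. \'Etale locally along $B=\{b=0\}$, the order consists of the matrices which are upper triangular modulo $b$ (see \cite[\S2]{CI}). There $X$ parametrizes lines $L_j$ indexed by $j\in\ZZ/N$, maps $b_j\colon L_{j-1}\to L_j$ with product $b$, and vectors $v_j\in L_j$. The conditions are that $(b_j,v_j)\ne(0,0)$ for all $j$, and that some $v_j$ is nonzero. Monodromy along $B$ shifts the indices according to $B_N\to B$.

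The variety $X$ is smooth and projective of dimension $N+1$. It is rationally connected, since its base and general fiber are. There is a multisection of degree $N$, which meets the fiber through the generic point $\delta$ in a cycle equivalent to $N\delta$. As $S$ is rational, it follows that $\Tor(X)\mid N$.

\begin{proposition}\label{prop:SB}
The variety $X$ has a cohomological decomposition of the diagonal.
\end{proposition}
\begin{proof}
The Gysin sequence shows that $H^j(U)=0$ for $j\ne0,2$, and that
$H^2(S)\to H^2(U)\to H^1(B)\to0$ is exact. In particular, some $h\in H^2(X_U)$ restricts to the hyperplane class on the fibers. So $H^*(X_U)$ is free over $H^*(U)$ on $1,h,\dots,h^{N-1}$.

For a nonempty subset $I\subset\ZZ/N$ of size $i$, let $D_I$ be locally defined by $b_j=0$ for $j\in I$. The open part where the other $b_j$ are nonzero is an $\mathbb A^{N-i}$-bundle over $B$. Globally, $X_B$ therefore has one stratum for each orbit $O$ of such subsets, and this stratum is an affine space bundle over $B_{|O|}$. The Borel--Moore classes of each stratum extend to the normalization of its closure. So the even homology of $X_B$ is algebraic, and we have exact sequences
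\begin{equation}\label{eq:loc}
 H^{2i}(X)\to H^{2i}(X_U)\xrightarrow{\ \partial\ }\bigoplus_{O}H^1(B_{|O|})\to H^{2i+1}(X)\to0 .
\end{equation}
Here $O$ runs over the orbits of subsets of size $i$, and the map to $H^{2i+1}(X)$ is induced by correspondences.

Locally, let $X^I$ be defined by $v_j=0$ for $j\notin I$. Its general fiber is a linear $\PP^{i-1}$. It meets $D_I$ transversally in a section over $B$, and misses $D_{I'}$ for every other $I'$ of size $i$. So restricting to $X^I$ and pushing forward to the base extracts the coefficient of $D_I$. Pullback on $H^1$ is injective for dominant maps of smooth curves, so these coefficients can be computed on an \'etale neighborhood. We obtain two facts.
\begin{itemize}
\item[(a)] For $\beta\in H^2(U)$, each component of $\partial(\beta h^{i-1})$ is the pullback of the residue of $\beta$.
\item[(b)] A linear $\PP^{N-i}$ in a general fiber is homologous to the sum of the fibers of the $D_I$, with $|I|=i$, over a point of $B$.
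\end{itemize}

Let $0<i<N$ and $d=N/\gcd(N,i)$. We claim that the degrees of classes in $H^{2i}(X)$ on a general fiber form the group $d\ZZ$, and that $d$ is attained by an algebraic class. Every orbit of subsets of size $i$ or $N-i$ has cardinality divisible by $d$. Subsets in one orbit give homologous cycles in $X$. So by (b), the class of a linear $\PP^i$ is divisible by $d$ in $H_{2i}(X)$. Conversely, a splitting field of degree $N$ gives a cycle of degree $N$, and the $i$th Chern class of the universal quotient has degree $\binom Ni$. As $N$ is a prime power, $\gcd\bigl(N,\binom Ni\bigr)=d$. This proves the claim.

By (a) and the claim, the image of $\partial$ contains the diagonal copy of $H^1(B)$ with index $d$. Some orbit $O_0$ has cardinality exactly $d$: take a union of consecutive residue classes modulo $d$. The saturation of the diagonal $H^1(B)$ is therefore the diagonal $H^1(B_d)$, in which $H^1(B)$ also has index $d$. So this saturation is the image of $\partial$, and
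$$
 \bigoplus_{O\ne O_0}H^1(B_{|O|})\xrightarrow{\ \sim\ }H^{2i+1}(X).
$$
For $i=0$ and $i=N$, the sequence \eqref{eq:loc} and (a) give $H^{2i+1}(X)=0$. By duality, $H^*(X)$ is torsion free.

Next, every class in $H^{2i}(X)$ is algebraic. For $0<i\le N$, the claim reduces us to a class whose restriction to $X_U$ is $\beta h^{i-1}$. By (a), $\beta$ comes from $H^2(S)$, so it is a combination of smooth curves $R\ne B$. By Tsen's theorem, $X$ is a projective bundle over $R\cap U$. As $H^4(U)=0$, a subbundle of codimension $i-1$ has class $[R]h^{i-1}$ on $X_U$. Subtracting the closures of these subbundles leaves a class supported on $X_B$, which is algebraic.

Hence the even K\"unneth components of $\Delta_X$ are sums of products of algebraic classes. Each odd component is the image under correspondences of integral Hodge classes in the groups $H^1(B_{d'})\otimes H^1(B_{d''})$. These are divisor classes, so the component is represented by a cycle supported on $X_B\times X_B$. Thus all components other than $X\times x$ are negligible.
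\end{proof}

\subsection{The degeneration}
We recall the form of \cite[Proposition~6.1]{Sch} that we need. Let $\mathcal X$ be proper and flat over a discrete valuation ring with residue field $\CC$, with smooth connected geometric generic fiber $X$. Let $Y$ be a resolution of a generically reduced component of the special fiber $\mathcal X_0$. Suppose that $\gamma\in H^2_{\rm nr}(\CC(Y)/\CC,\ZZ/N)$ has order $N$, and vanishes at the generic point of each subvariety of $Y$ lying over the singular locus of $\mathcal X_0$. Then $N\mid\Tor(X)$.

Take general linear forms $\ell_1,\dots,\ell_6$ on $\PP^2$, and consider the symbols
$$
 \alpha_1=(\ell_1/\ell_3,\ell_2/\ell_3),\quad \alpha_2=(\ell_4/\ell_6,\ell_5/\ell_6)\quad\text{in }H^2(\CC(\PP^2),\ZZ/N).
$$
Each ramifies along a triangle. Its residue along a side is a coordinate with a zero at one vertex and a pole at the other, and these orientations are cyclic. Join a vertex of one triangle to a vertex of the other by a line. Now go around the first triangle, along the line, around the second triangle, and back along the line. This defines a map $\phi_0\colon B_0\to\PP^2$ from a cycle of eight rational curves. Let $u_j$ be cyclically oriented coordinates on its components. The two passages along the joining line cancel, so the classes of the $u_j$ push forward to the residues of $\alpha_1+\alpha_2$.

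The curve $B_0$ is the special fiber of the regular model $\mathcal B$ over $\CC[[t]]$ of the Tate curve $B=\mathbb G_m/t^{8\ZZ}$. The line bundle $\phi_0^*\O(1)$ lifts to $\mathcal B$. Its sections lift as well, because $H^1(B_0,\phi_0^*\O(1))=0$. The lifts of our three sections are Zariski dense among all triples of sections on $B$. So $\phi_0$ extends to a finite map $\mathcal B\to\PP^2_{\CC[[t]]}$ which sends $B$ birationally onto a nodal octic.

Over an algebraic closure of $\CC((t))$, let $S$ be the blow-up of the nodes. Let $B_N\to B$ be the cover given by an $N$th root of the coordinate on $\mathbb G_m$. We obtain $\alpha$ and $X$ as above. The ground field is abstractly isomorphic to $\CC$, so Proposition~\ref{prop:SB} applies. Theorem~\ref{thm:rc} now follows from the next statement.

\begin{proposition}
For this variety, $N$ divides $\Tor(X)$.
\end{proposition}
\begin{proof}
Choose $R=\CC[[t^{1/m}]]$ such that everything is defined over its fraction field. We may assume that $\alpha$ has exactly the prescribed residues over this field, and is unramified along the special fiber of $\PP^2_R$. Let $\alpha_0$ be its specialization. On the $j$th component of $B_0$, the class of $B_N\to B$ specializes to $u_j$. Applying $\partial\circ\partial=0$ to $(t^{1/m})\cup\alpha$ shows that $\alpha_0$ has the residues of $\pm(\alpha_1+\alpha_2)$. As $\Br(\PP^2)=0$, we get $\alpha_0=\pm(\alpha_1+\alpha_2)$.

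Our algebra extends to an Azumaya algebra over an open set $\Omega\subset\PP^2_R$ meeting the special fiber. After shrinking $\Omega$, glue its Severi--Brauer scheme to $X$ and compactify over $\PP^2_R$. This gives a proper flat model $\mathcal X$, smooth over $\Omega$. Let $Y$ be a resolution of the component of $\mathcal X_0$ which dominates $\PP^2$, and let $\gamma$ be the pullback of $\alpha_1$. By Amitsur's theorem, the kernel of $\Br(\CC(\PP^2))\to\Br(\CC(Y))$ is generated by $\alpha_1+\alpha_2$. Taking residues along the two triangles shows that $\gamma$ has order $N$.

Let $v$ be a divisorial valuation of $\CC(\PP^2)$. Then $\alpha_1$ or $\alpha_2$ vanishes over the completion at $v$. Indeed, if the center of $v$ is not contained in one of the triangles, the corresponding class is unramified, and vanishes by Tsen's theorem. Otherwise the center is a point which is not a vertex. Permuting the $\ell_j$ cyclically, we can then write $\alpha_1$ with an entry that is a unit at this point, and so is an $N$th power in the completion.

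Since $\alpha_1=-\alpha_2$ over $\CC(Y)$, the class $\gamma$ vanishes over the completion of $\CC(Y)$ at every divisorial valuation which is nontrivial on $\CC(\PP^2)$. So $\gamma$ is unramified. Blowing up, we also see that it vanishes at the generic point of every subvariety of $Y$ which does not dominate $\PP^2$. This includes all subvarieties over the singular locus of $\mathcal X_0$, so Schreieder's criterion applies.
\end{proof}

\section{Other consequences}
The following extends, in part, observations of Voisin recorded in \cite[\S3]{Ott}.

\begin{proposition}
Let $X$ be as in Theorem~\ref{thm:main} or Theorem~\ref{thm:rc}, and let $n=\dim X$.
\begin{enumerate}
\item There is a homologically trivial $\Phi\in\CH^n(X\times X)$ such that $e\Phi^{\circ m}\ne0$ whenever $m\ge1$ and $N\nmid e$.
\item If \eqref{eq:dec} holds modulo algebraic equivalence, then every prime factor of $N$ divides $e$.
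\end{enumerate}
\end{proposition}
\begin{proof}
Modulo negligible cycles, $\Delta_X-X\times x$ is an idempotent of additive order $\Tor(X)$. For (1), take $\Phi=\Delta_X-X\times x-\Gamma$, with $\Gamma$ from the cohomological decomposition. For (2), algebraically trivial correspondences are nilpotent \cite{Voe,VoiNil}, so a power of $e$ kills this idempotent.
\end{proof}

\end{document}
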